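\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{add}[theorem]{Addendum}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\Gn}{\mathbb{G}_n}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\weak}{\rightsquigarrow}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}

\title{A short proof of asymptotic normality for the Fr\'echet\\ maximum likelihood estimator based on\\ block maxima of a time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
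\maketitle

\begin{abstract}
In practice, the maxima of consecutive blocks of a time series are treated as independent draws from an extreme-value distribution. B\"ucher and Segers justified this for heavy-tailed, strongly mixing series: the Fr\'echet maximum likelihood estimator is asymptotically normal, with the inverse Fisher information as covariance matrix.

We give a short, self-contained proof of their theorem and of the result on triangular arrays behind it. The estimation error is controlled by two deterministic inequalities. Serial dependence is handled by one covariance inequality, with no decomposition into big and small blocks. The proof needs weaker hypotheses than the original one, including a slower mixing rate.
\end{abstract}

\section{Introduction}

Inference on extremes usually starts either from the excesses over a high threshold or from the maxima of consecutive blocks of observations. In the second approach, the likelihood is that of a random sample from an extreme-value distribution. A proof that this works has to absorb two errors: the maxima follow that distribution only in the limit, and they inherit some dependence from the series.

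For independent observations, the first error was studied by \citet{Dom15} and \citet{FH15}. Both errors were treated by \citet{BS18a}, referred to as BS below, for the maximum likelihood estimator in the Fr\'echet family. Their Theorem~2.5 expands the estimator for a general triangular array. Their Theorem~3.6 deduces asymptotic normality for block maxima of a strongly mixing series.

The proof in BS has two parts. The likelihood part identifies the limit of the profile score as a function, derives consistency from it, and establishes three uniform laws of large numbers for its slope. The probabilistic part is Bernstein's blocking method. Each block is shortened by a growing number of observations, the shortened maxima are compared with independent copies, and the accumulated effect of shortening is shown to be negligible. Later work relies on similar tools. \citet{BS18b} reuse the array theorem and the shortening lemma for sliding blocks, and \citet{BH25} adapt the scheme to the two largest values in each block. \citet{CPR25} study the three-parameter likelihood, under different conditions, for big blocks separated by small ones.

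The purpose of this paper is to prove both theorems of BS more simply. Two observations suffice.

First, the profile score $\Psi(\alpha)$ equals $1/\alpha$ minus an increasing function. Its zero $\hat\alpha$ therefore satisfies
\[
  |1/\hat\alpha-1/\alpha_0|\le|\Psi(\alpha_0)|
\]
for every sample and every $\alpha_0>0$, and a companion inequality controls the scale estimator. Consistency, the rate of convergence and the absence of ties can then all be read off from three sample means.

Second, the strong mixing coefficient between a block maximum and the \emph{entire} past tends to zero, even with no gap between them. The reason is that a diverging maximum is rarely attained among a fixed number of initial observations. No rate is needed. In the characteristic function of a normalized sum over $k$ blocks, each of the $k$ interactions between neighbouring blocks already carries a factor $1/k$, so any coefficient tending to zero makes their total vanish. The central limit theorem thus follows for the original blocks, and there is no remainder to estimate.

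Several ingredients are known. Profiling and monotonicity of the score are classical for the Weibull family \citep{BK08}. The bound $\Psi'(\alpha)\le-1/\alpha^2$ appears in BS, and \citet{ML09} use derivative bounds to bracket the Weibull estimate numerically. \citet{RS26} use the coordinates $(\alpha,\alpha\log\sigma)$ in a regression model with independent data. Deleting a short stretch from a block goes back at least to \citet{Lea74}. Bounding a characteristic function by a sum of covariances is the dependent Lindeberg method in the form of \citet{BDLR08}, and splitting the past inside such covariances is familiar from \citet{Rio95}. Our contribution is the way these devices are combined, which removes the steps listed above. Beyond textbook probability, the only result quoted without proof is Davydov's inequality, stated as Lemma~\ref{lem:davydov}.

Section~\ref{sec:tri} deals with triangular arrays and Section~\ref{sec:stat} with time series. The proofs are in Appendix~\ref{sec:proofs}, and Appendix~\ref{sec:aux} contains two auxiliary facts. We do not revisit the examples in BS or their bias calculation for independent data, which verify the hypotheses in particular models.

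\section{General triangular arrays}
\label{sec:tri}

We begin with a statement about a fixed sample (Subsection~\ref{subsec:exist}). Applied to the rows of an array, it gives consistency (Subsection~\ref{subsec:cons}) and the limit distribution (Subsection~\ref{subsec:asy}).

\subsection{Existence, uniqueness and error bounds}
\label{subsec:exist}

The Fr\'echet law with shape $\alpha>0$ and scale $\sigma>0$ has distribution function $\exp\{-(x/\sigma)^{-\alpha}\}$ on $(0,\infty)$ and log-density
\[
  \ell_{\alpha,\sigma}(x)=\log\alpha+\alpha\log\sigma-(\alpha+1)\log x-\sigma^\alpha x^{-\alpha}.
\]
Given $x_1,\dots,x_k>0$, put
\begin{equation}
\label{eq:def}
  K(\alpha)=\frac1k\sum_{j=1}^k x_j^{-\alpha},\qquad
  \Lambda(\alpha)=\log K(\alpha),\qquad
  \Psi(\alpha)=\frac1\alpha-\Lambda'(\alpha)+\Lambda'(0).
\end{equation}
The functions $K$ and $\Lambda$ are defined on the real line, and $\Psi$ on $(0,\infty)$. If all $x_j$ coincide, then $\Lambda$ is linear and $\Psi(\alpha)=1/\alpha$.

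\begin{lemma}[Error bounds]
\label{lem:bounds}
Unless all $x_j$ coincide, $\sum_j\ell_{\alpha,\sigma}(x_j)$ has exactly one maximizer $(\hat\alpha,\hat\sigma)$ in $(0,\infty)^2$. For every $\alpha_0>0$, it satisfies
\begin{equation}
\label{eq:key}
  \Psi(\alpha_0)=\Bigl(\frac1{\alpha_0}-\frac1{\hat\alpha}\Bigr)+\bigl\{\Lambda'(\hat\alpha)-\Lambda'(\alpha_0)\bigr\}
\end{equation}
and
\begin{align}
\label{eq:shape}
  |1/\hat\alpha-1/\alpha_0|&\le|\Psi(\alpha_0)|,\\
\label{eq:scale}
  \bigl|\hat\alpha\log\hat\sigma+\Lambda(\alpha_0)+(\hat\alpha-\alpha_0)\Lambda'(\alpha_0)\bigr|
  &\le|\hat\alpha-\alpha_0|\,|\Psi(\alpha_0)|.
\end{align}
\end{lemma}

\subsection{Consistency}
\label{subsec:cons}

Consider positive random variables $X_{n,1},\dots,X_{n,k_n}$, with $k_n\to\infty$, and constants $\sigma_n>0$ and $\alpha_0>0$. Write $(\hat\alpha_n,\hat\sigma_n)$ for the maximizer computed from the $n$th row, defined arbitrarily if that row is constant. Let $P$ be the Fr\'echet law with parameter $(\alpha_0,1)$, and set
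\[
  Pf=\int f\,\mathrm{d}P,\qquad \Pn f=\frac1{k_n}\sum_{j=1}^{k_n}f(X_{n,j}/\sigma_n).
\]
We will use the functions
\[
  f_1(x)=x^{-\alpha_0}\log x,\quad f_2(x)=x^{-\alpha_0},\quad f_3(x)=\log x,\quad f_4(x)=x^{-\alpha_0}(\log x)^2,
\]
and the vector $\bm f=(f_1,f_2,f_3)^T$. The arrow $\weak$ stands for convergence in distribution. Limits are for $n\to\infty$ unless stated otherwise.

\begin{theorem}[Consistency]
\label{theo:cons}
If $\Pn\bm f=P\bm f+o_p(1)$, then the maximizer exists and is unique with probability tending to one, and $(\hat\alpha_n,\hat\sigma_n/\sigma_n)=(\alpha_0,1)+o_p(1)$.
\end{theorem}

\subsection{Limit distribution}
\label{subsec:asy}

\begin{condition}
\label{cond:array}
\leavevmode
\begin{enumerate}
\item[(i)] $\Pn f_4=Pf_4+o_p(1)$, and $\Pn x^{-\alpha_+}=O_p(1)$ for some $\alpha_+>\alpha_0$.
\item[(ii)] For some $0<v_n\to\infty$, the process $\Gn=v_n(\Pn-P)$ satisfies $\Gn\bm f\weak\bm Y$, where $\bm Y$ is a random vector in $\mathbb{R}^3$.
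\end{enumerate}
\end{condition}

With $\gamma$ denoting Euler's constant and $\kappa=1+\Gamma''(2)=(1-\gamma)^2+\pi^2/6$, define
\begin{equation}
\label{eq:M}
  M(\alpha_0)=\frac6{\pi^2}
  \begin{pmatrix}
    \alpha_0^2&\alpha_0(1-\gamma)&-\alpha_0^2\\
    \gamma-1&-\kappa/\alpha_0&1-\gamma
  \end{pmatrix}.
\end{equation}

\begin{theorem}[Limit distribution]
\label{theo:array}
Under Condition~\ref{cond:array}, the conclusions of Theorem~\ref{theo:cons} hold, and
\begin{equation}
\label{eq:expansion}
  v_n\begin{pmatrix}\hat\alpha_n-\alpha_0\\ \hat\sigma_n/\sigma_n-1\end{pmatrix}
  =M(\alpha_0)\,\Gn\bm f+o_p(1)\weak M(\alpha_0)\bm Y.
\end{equation}
\end{theorem}

The Fisher information $I$ of the Fr\'echet family at $(\alpha_0,1)$, computed in Lemma~\ref{lem:frechet}, has inverse
\begin{equation}
\label{eq:Iinv}
  I^{-1}=\frac6{\pi^2}\begin{pmatrix}\alpha_0^2&\gamma-1\\ \gamma-1&\kappa/\alpha_0^2\end{pmatrix}.
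\end{equation}

\begin{add}
\label{add:cov}
Let $\Sigma$ be the covariance matrix of $\bm f$ under $P$. Then $M(\alpha_0)\,\Sigma\,M(\alpha_0)^T=I^{-1}$.
\end{add}

Theorems~\ref{theo:cons} and~\ref{theo:array} contain Theorems~2.3 and~2.5 of BS. Those results assume laws of large numbers for $\log x$ and for $x^{-\alpha}(\log x)^m$, for all $\alpha$ near $\alpha_0$, with $m\le1$ and $m\le2$, respectively. They also assume that constant rows have vanishing probability, which here is a conclusion.

\section{Block maxima of a stationary time series}
\label{sec:stat}

From now on, the array is formed from a strictly stationary sequence $(\xi_t)_{t\in\mathbb{Z}}$. The maximum of the $j$th block of length $r$ is
\[
  M_{r,j}=\max\{\xi_t:(j-1)r<t\le jr\},
\]
and $M_r=M_{r,1}$. The block length $r_n$ and the number of blocks $k_n=\lfloor n/r_n\rfloor$ both tend to infinity.

\begin{condition}[Fr\'echet limit]
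\label{cond:DA}
There are constants $0<\sigma_r\to\infty$ such that $M_r/\sigma_r\weak P$ as $r\to\infty$.
\end{condition}

The likelihood needs positive data. The next condition allows us to truncate the maxima from below at no cost.

\begin{condition}[No small maxima]
\label{cond:small}
For each $c>0$, $\Pr[\min_{1\le j\le k_n}M_{r_n,j}\le c]\to0$.
\end{condition}

To keep the letter $\alpha$ for the shape, we denote the strong mixing coefficient of two $\sigma$-fields by
\[
  a(\mathcal A,\mathcal B)=\sup_{A\in\mathcal A,\,B\in\mathcal B}|\Pr(A\cap B)-\Pr(A)\Pr(B)|.
\]
Put $\mathcal F_0=\sigma(\xi_t:t\le0)$ and $a(\ell)=a(\mathcal F_0,\sigma(\xi_t:t\ge\ell))$. Moments are measured by
\[
  g(x)=x^{-\alpha_0}+|\log x|,\qquad x>0.
\]

\begin{condition}[Mixing and moments]
\label{cond:mix}
We have $a(\ell)\to0$ as $\ell\to\infty$, and there exist $2<p<q<\infty$ such that
\[
  \sqrt{k_n}\,a(r_n)^{1-1/p}\to0
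  \qquad\text{and}\qquad
  \limsup_{r\to\infty}\Exp\bigl[g\bigl((M_r\vee1)/\sigma_r\bigr)^q\bigr]<\infty.
\]
\end{condition}

\begin{condition}[Bias]
\label{cond:bias}
For some $c>0$ and $B\in\mathbb{R}^3$,
\[
  \sqrt{k_n}\,\Bigl\{\Exp\bigl[\bm f\bigl((M_{r_n}\vee c)/\sigma_{r_n}\bigr)\bigr]-P\bm f\Bigr\}\to B.
\]
\end{condition}

With this $c$, let $\Pn$ be the empirical measure of the variables $(M_{r_n,j}\vee c)/\sigma_{r_n}$, $1\le j\le k_n$, and let $\Gn=\sqrt{k_n}(\Pn-P)$.

\begin{theorem}
\label{theo:main}
Assume Conditions~\ref{cond:DA}--\ref{cond:bias}. With probability tending to one, the Fr\'echet likelihood of $M_{r_n,1},\dots,M_{r_n,k_n}$ has exactly one maximizer $(\hat\alpha_n,\hat\sigma_n)$. Moreover,
\[
  \sqrt{k_n}\begin{pmatrix}\hat\alpha_n-\alpha_0\\ \hat\sigma_n/\sigma_{r_n}-1\end{pmatrix}
  =M(\alpha_0)\,\Gn\bm f+o_p(1)
  \weak\mathcal N_2\bigl(M(\alpha_0)B,\;I^{-1}\bigr).
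\]
\end{theorem}

\begin{remark}[Comparison of hypotheses]
Theorem~\ref{theo:main} contains Theorem~3.6 of BS. The conclusions are identical, and so are Conditions~\ref{cond:small} and~\ref{cond:bias} and their counterparts. Condition~\ref{cond:DA} omits a regularity assumption on $(\sigma_r)$. In place of Condition~\ref{cond:mix}, BS assume that $a(\ell)\to0$ and that, for some $\omega>0$ and $\nu>2/\omega$,
\[
  k_n^{1+\omega}a(r_n)\to0,\qquad
  \limsup_{r\to\infty}\Exp\bigl[\tilde g\bigl((M_r\vee1)/\sigma_r\bigr)^{2+\nu}\bigr]<\infty,
\]
where $\tilde g(x)=x^{-\alpha_0}$ for $x\le e$ and $\tilde g(x)=\log x$ for $x>e$. The ratio $g/\tilde g$ is bounded, and $\sqrt{k_n}\,a(r_n)^{1-1/p}\le\{k_na(r_n)\}^{1/2}$ for $p>2$. Hence Condition~\ref{cond:mix} holds with $q=2+\nu$ and any $p\in(2,q)$.

The gain can be substantial. Suppose that $a(\ell)\asymp\ell^{-\beta}$ and that the moment bound holds for all $q$. Then $k_n\asymp r_n^\tau$ satisfies Condition~\ref{cond:mix} for every $\tau<2\beta$, whereas the rate in BS requires $\tau<\beta$.
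\end{remark}

\begin{remark}[On the blocking argument]
In the arXiv version of BS, the comparison with independent copies uses $k_na(\ell_n)\to0$, where $\ell_n=\max\{s_n,\lfloor r_n\sqrt{a(s_n)}\rfloor\}$ and $s_n=\lfloor\sqrt{r_n}\rfloor$. The assumed rate does not by itself imply this. If $a(\ell)\asymp1/\ell$ and $k_n\asymp r_n^{4/5}$, then $k_n^{1+\omega}a(r_n)\to0$ for $\omega<1/4$, but $\ell_n\asymp r_n^{3/4}$ and $k_na(\ell_n)\to\infty$. The proof below uses a rate only at lag $r_n$, so it confirms their theorem as stated.
\end{remark}

\appendix

\section{Proofs}
\label{sec:proofs}

\subsection{Proofs for Section~\ref{sec:tri}}

\begin{proof}[Proof of Lemma~\ref{lem:bounds}]
The derivative $\Lambda''(\alpha)$ is the variance of the numbers $\log x_j$ under weights proportional to $x_j^{-\alpha}$. It is positive, so $\Lambda'$ is strictly increasing. Hence $\Psi$ decreases strictly from $+\infty$ to a negative limit, and has exactly one zero $\hat\alpha$.

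Put $b=\alpha\log\sigma$. Since $\Lambda'(0)=-k^{-1}\sum_j\log x_j$, the average log-likelihood is
\[
  \log\alpha+b-e^bK(\alpha)+(\alpha+1)\Lambda'(0).
\]
For fixed $\alpha$, its only maximizer is $b=-\Lambda(\alpha)$, and the resulting function of $\alpha$ has derivative $\Psi$. The unique global maximizer is thus given by $\hat\alpha$ and $\hat\alpha\log\hat\sigma=-\Lambda(\hat\alpha)$.

Equation~\eqref{eq:key} says that $\Psi(\alpha_0)=\Psi(\alpha_0)-\Psi(\hat\alpha)$. Both terms on its right-hand side have the sign of $\hat\alpha-\alpha_0$, so each is at most $|\Psi(\alpha_0)|$ in absolute value. For the first term, this is \eqref{eq:shape}. For the second, it gives \eqref{eq:scale}, because $\Lambda'$ is monotone and the left-hand side of \eqref{eq:scale} equals $|\int_{\alpha_0}^{\hat\alpha}\{\Lambda'(u)-\Lambda'(\alpha_0)\}\,\mathrm{d}u|$.
\end{proof}

Let $K_n,\Lambda_n,\Psi_n$ be the functions \eqref{eq:def} for the sample $(X_{n,j}/\sigma_n)_j$. Since $\ell_{\alpha,\sigma}(x)=\ell_{\alpha,\sigma/s}(x/s)-\log s$, the maximizer for that sample is $(\hat\alpha_n,\hat\sigma_n/\sigma_n)$. By definition,
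\begin{equation}
\label{eq:atzero}
  \Lambda_n(\alpha_0)=\log\Pn f_2,\qquad
  \Lambda_n'(\alpha_0)=-\frac{\Pn f_1}{\Pn f_2},\qquad
  \Psi_n(\alpha_0)=\frac1{\alpha_0}+\frac{\Pn f_1}{\Pn f_2}-\Pn f_3.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theo:cons}]
By Lemma~\ref{lem:frechet}, the three quantities in \eqref{eq:atzero} converge in probability to $0$, $(1-\gamma)/\alpha_0$ and $0$. A constant row has $\Psi_n(\alpha_0)=1/\alpha_0$, so the probability of such a row vanishes. Now \eqref{eq:shape} gives $\hat\alpha_n=\alpha_0+o_p(1)$, and \eqref{eq:scale} gives $\hat\alpha_n\log(\hat\sigma_n/\sigma_n)=o_p(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:array}]
Condition~\ref{cond:array}(ii) implies the hypothesis of Theorem~\ref{theo:cons}. The delta method, applied to \eqref{eq:atzero}, gives $v_n\Lambda_n(\alpha_0)=\Gn f_2+o_p(1)$ and
\begin{equation}
\label{eq:score}
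  v_n\Psi_n(\alpha_0)=\Gn f_1+\frac{1-\gamma}{\alpha_0}\,\Gn f_2-\Gn f_3+o_p(1).
\end{equation}

Fix a compact neighbourhood $J\subset(0,\alpha_+)$ of $\alpha_0$. There is a constant $C$ such that
\[
  x^{-\alpha}|\log x|^m\le C(1+x^{-\alpha_+}),\qquad x>0,\ \alpha\in J,\ m=1,2,3.
\]
So $K_n$, $K_n'$ and $K_n''$ are Lipschitz on $J$ with constant $C(1+\Pn x^{-\alpha_+})=O_p(1)$. Their values at $\alpha_0$ are $\Pn f_2$, $-\Pn f_1$ and $\Pn f_4$. By consistency and Lemma~\ref{lem:frechet}, uniformly between $\alpha_0$ and $\hat\alpha_n$,
\[
  \Lambda_n''=\frac{K_n''}{K_n}-\Bigl(\frac{K_n'}{K_n}\Bigr)^2
  =\frac{\Gamma''(2)-(1-\gamma)^2}{\alpha_0^2}+o_p(1)
  =\frac{\pi^2/6-1}{\alpha_0^2}+o_p(1).
\]
The mean value theorem turns \eqref{eq:key} into $\Psi_n(\alpha_0)=(\hat\alpha_n-\alpha_0)\{\pi^2/(6\alpha_0^2)+o_p(1)\}$. Therefore
\begin{equation}
\label{eq:row1}
  v_n(\hat\alpha_n-\alpha_0)=\frac{6\alpha_0^2}{\pi^2}\,v_n\Psi_n(\alpha_0)+o_p(1).
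\end{equation}
The right-hand side of \eqref{eq:scale} is now $O_p(v_n^{-2})$, whence
\[
  v_n\hat\alpha_n\log(\hat\sigma_n/\sigma_n)=-\Gn f_2-\frac{1-\gamma}{\alpha_0}\,v_n(\hat\alpha_n-\alpha_0)+o_p(1).
\]
Dividing by $\hat\alpha_n$ and using $\log u\sim u-1$ as $u\to1$, we get
\begin{equation}
\label{eq:row2}
  v_n(\hat\sigma_n/\sigma_n-1)=-\frac{\Gn f_2}{\alpha_0}-\frac{6(1-\gamma)}{\pi^2}\,v_n\Psi_n(\alpha_0)+o_p(1).
\end{equation}
Inserting \eqref{eq:score} into \eqref{eq:row1} and \eqref{eq:row2} gives the two rows of \eqref{eq:expansion}.
\end{proof}

\begin{proof}[Proof of Addendum~\ref{add:cov}]
The score at $(\alpha_0,1)$ is
\[
  \begin{pmatrix}1/\alpha_0+f_1-f_3\\ \alpha_0(1-f_2)\end{pmatrix}=N(\bm f-P\bm f),
  \qquad N=\begin{pmatrix}1&0&-1\\0&-\alpha_0&0\end{pmatrix}.
\]
Thus $N\Sigma N^T=I$. By \eqref{eq:M} and \eqref{eq:Iinv}, $M(\alpha_0)=I^{-1}N$, and the claim follows.
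\end{proof}

\subsection{Proofs for Section~\ref{sec:stat}}

Let $\bar a(r)=a(\mathcal F_0,\sigma(M_r))$ be the mixing coefficient between a block maximum and everything preceding its block.

\begin{lemma}[A block maximum forgets the past]
\label{lem:forget}
If Condition~\ref{cond:DA} holds and $a(\ell)\to0$ as $\ell\to\infty$, then $\bar a(r)\to0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
For $1\le\ell<r$, put $M'=\max(\xi_{\ell+1},\dots,\xi_r)$. Then $M_r=M'$ unless $M_r=M_\ell$. For $A\in\mathcal F_0$ and a Borel set $D$, replacing $M_r$ by $M'$ in $\Exp[\{\bm 1_A-\Pr(A)\}\bm 1_D(M_r)]$ changes this expectation by at most $\Pr[M_r\ne M']$. Hence
\[
  \bar a(r)\le a(\ell)+\Pr[M_r=M_\ell].
\]
For fixed $\ell$, the last probability vanishes as $r\to\infty$, because $M_r\to\infty$ in probability. Now let $\ell\to\infty$.
\end{proof}

With $p$ and $q$ from Condition~\ref{cond:mix}, let $\mathcal C$ be the vector space of continuous functions $f:(0,\infty)\to\mathbb{R}$ such that $|f|/g^{q/p}$ is bounded.

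\begin{prop}[Central limit theorem]
\label{prop:clt}
Assume Conditions~\ref{cond:DA} and~\ref{cond:mix}. Fix $c>0$ and put $Z_{n,j}=(M_{r_n,j}\vee c)/\sigma_{r_n}$. For every $f\in\mathcal C$, we have $\Exp f(Z_{n,1})\to Pf$ and
\[
  \frac1{\sqrt{k_n}}\sum_{j=1}^{k_n}\{f(Z_{n,j})-\Exp f(Z_{n,j})\}\weak\mathcal N(0,\var_Pf).
\]
\end{prop}

\begin{proof}
Write $k=k_n$ and $r=r_n$. The ratio $(M_r\vee c)/(M_r\vee1)$ lies between $1$ and $c$. Since $\inf g>0$, the ratio $g(\lambda x)/g(x)$ is bounded over $x>0$ and $\lambda$ between $1$ and $c$. Condition~\ref{cond:mix} therefore gives $\|f(Z_{n,1})\|_p=O(1)$. As $Z_{n,1}\weak P$ and $p>2$, uniform integrability shows that the mean and variance of $f(Z_{n,1})$ converge to $Pf$ and $\var_Pf$.

Define
\[
  W_j=\frac{f(Z_{n,j})-\Exp f(Z_{n,j})}{\sqrt k},\qquad
  S_j=W_1+\dots+W_j,\qquad
  \phi_j=\Exp e^{\iu S_j},
\]
with $S_0=0$. Since $\mathcal C$ is closed under scalar multiplication, L\'evy's continuity theorem reduces the claim to $\phi_k\to\exp(-\var_Pf/2)$. We have $\|W_1\|_p=O(k^{-1/2})$ and $|e^{\iu w}-1-\iu w+w^2/2|\le|w|^{p\wedge3}$, so
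\[
  \phi_1=1-\frac{\var_Pf}{2k}+o(1/k),\qquad \phi_1^k\to\exp(-\var_Pf/2).
\]

It remains to compare $\phi_k$ with $\phi_1^k$. Put $U_j=e^{\iu W_j}-1$, so that $|U_j|\le|W_j|$. For $2\le j\le k$, stationarity gives
\begin{equation}
\label{eq:split}
  \phi_j-\phi_1\phi_{j-1}
  =\cov\bigl(U_j,e^{\iu S_{j-1}}\bigr)
  =\cov\bigl(U_j,e^{\iu S_{j-2}}\bigr)+\cov\bigl(U_j,U_{j-1}e^{\iu S_{j-2}}\bigr).
\end{equation}
In the first covariance on the right, a whole block separates the two variables, so their mixing coefficient is at most $a(r)$. In the second, $U_j$ is a function of $M_{r,j}$ and the other variable depends only on earlier blocks, so their coefficient is at most $\bar a(r)$. Apply Lemma~\ref{lem:davydov}, with exponents $(p,\infty)$ to the first and $(p,p)$ to the second. Since $|\phi_1|\le1$, telescoping yields
\begin{align*}
  |\phi_k-\phi_1^k|\le\sum_{j=2}^k|\phi_j-\phi_1\phi_{j-1}|
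  &\le40k\bigl\{\|W_1\|_p\,a(r)^{1-1/p}+\|W_1\|_p^2\,\bar a(r)^{1-2/p}\bigr\}\\
  &=O\bigl(\sqrt k\,a(r)^{1-1/p}+\bar a(r)^{1-2/p}\bigr).
\end{align*}
This tends to zero by Condition~\ref{cond:mix} and Lemma~\ref{lem:forget}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Take $X_{n,j}=M_{r_n,j}\vee c$, with scale $\sigma_{r_n}$ and rate $v_n=\sqrt{k_n}$. Since $q/p>1$ and $\inf g>0$, the space $\mathcal C$ contains $f_1,\dots,f_4$ and also $x^{-\alpha_+}$ for $\alpha_+=\alpha_0q/p$. Proposition~\ref{prop:clt} implies $\Pn f=Pf+o_p(1)$ for all $f\in\mathcal C$, which gives Condition~\ref{cond:array}(i). Together with the Cram\'er--Wold device and Condition~\ref{cond:bias}, it also gives $\Gn\bm f\weak\mathcal N_3(B,\Sigma)$, which is Condition~\ref{cond:array}(ii).

Theorem~\ref{theo:array} and Addendum~\ref{add:cov} now prove the assertions for the truncated maxima. By Condition~\ref{cond:small}, with probability tending to one, truncation changes none of the maxima.
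\end{proof}

\section{Auxiliary results}
\label{sec:aux}

\begin{lemma}[Fr\'echet integrals]
\label{lem:frechet}
We have
\[
  Pf_1=\frac{\gamma-1}{\alpha_0},\quad Pf_2=1,\quad Pf_3=\frac{\gamma}{\alpha_0},\quad Pf_4=\frac{\Gamma''(2)}{\alpha_0^2},
  \qquad
  I=\begin{pmatrix}\kappa/\alpha_0^2&1-\gamma\\1-\gamma&\alpha_0^2\end{pmatrix}.
\]
In particular, $\det I=\pi^2/6$ and \eqref{eq:Iinv} holds.
\end{lemma}

\begin{proof}
If $X\sim P$, then $T=-\alpha_0\log X$ has density $\exp(t-e^t)$, so $\Exp[T^me^{sT}]=\Gamma^{(m)}(1+s)$ for $s>-1$. The four integrals follow from $\Gamma'(1)=-\gamma$ and $\Gamma'(2)=1-\gamma$.

Put $V=e^T-1$. Integration by parts gives $\Exp[Vu(T)]=\Exp u'(T)$ whenever $u(t)$ is a polynomial in $t$ and $e^t$. Consequently,
\[
  \Exp V=0,\quad \Exp[TV]=\Exp[V^2]=1,\quad \Exp[TV^2]=1-\gamma,\quad \Exp[T^2V^2]=2+\Gamma''(2).
\]
The two components of the score are $(1-TV)/\alpha_0$ and $-\alpha_0V$. Their second moments are the stated entries of $I$.
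\end{proof}

For complex random variables, we write $\cov(U,V)=\Exp[UV]-\Exp U\,\Exp V$.

\begin{lemma}[Davydov's inequality]
\label{lem:davydov}
Let $s,t\in[1,\infty]$ satisfy $1/s+1/t<1$. For complex random variables $U\in L^s$ and $V\in L^t$,
\[
  |\cov(U,V)|\le40\,\|U\|_s\,\|V\|_t\,a\bigl(\sigma(U),\sigma(V)\bigr)^{1-1/s-1/t}.
\]
\end{lemma}

The inequality is due to \citet{Dav68}. For real variables it holds with constant $10$ \citep[Lemma~3.11]{DP02}. Separating real and imaginary parts gives the version above.

\end{document}
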